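\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Pseudo-Wronskian equivalences modulo an integer]{Pseudo-Wronskian equivalences for Hermite polynomials modulo an arbitrary integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez-Ullate, Grandati and Milson showed that translating a Maya diagram changes its Hermite pseudo-Wronskian by a constant factor. We determine, for every integer $N$, all pairs of monic pseudo-Wronskians that are proportional modulo $N$. The criterion is linear in the two diagrams, and for odd $N$ we give the factor in closed form. Modulo an odd prime $p$, the classes correspond bijectively to $p$-cores. We solve the minimal order problem for odd squarefree moduli. In characteristic zero, we prove that a pseudo-Wronskian of order $r$ is determined by its degree and its first $r$ subleading coefficients, and that this number is optimal for every $r$. The results are applied to blocks of symmetric groups and to rational solutions of the Painlev\'e IV equation.
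\end{abstract}
\maketitle

\section{Introduction}

Determinants of Hermite polynomials satisfy many congruences that do not come from identities over $\C$. If $\He_n$ denotes the monic probabilists' Hermite polynomial, then for instance
\begin{equation}\label{eq:ex1}
\tfrac{1}{90720}\Wr[\He_1,\He_2,\He_5,\He_7,\He_8]\equiv x^{10}\He_3 \pmod 5 .
\end{equation}
The factor $x^{10}$ plays the role of a constant, since its derivative vanishes modulo $5$. For a less obvious example, take
\[
f=\Wr[\He_3,\He_4]=x^6-3x^4+9x^2+9,\qquad
g=\tfrac1{20}\Wr[\He_1,\He_2,\He_6]=x^6-3x^4-9x^2+3 .
\]
The quotient $f/g$ has zero derivative modulo $72$, because
\begin{equation}\label{eq:ex2}
\Wr[g,f]=-72\,(x^7-x^5-x^3-3x).
\end{equation}
The purpose of this paper is to find all relations of this kind.

G\'omez-Ullate, Grandati and Milson \cite{GGM} attach a determinant, the Hermite pseudo-Wronskian, to each Maya diagram. Their main theorem says that diagrams related by a translation have proportional pseudo-Wronskians, and it gives the factor. They also find the determinant of least order in each class. Related identities for other classical families appear in \cite{CD,GGM2}. Over $\C$ the converse is known: different partitions give different monic polynomials. This is part of the description of the harmonic locus by Oblomkov \cite{Ob} and by Felder and Veselov \cite{FV}, who recover the partition from the full set of zeros when these are simple. Masoero and Ruzza \cite{MR} solve the corresponding uniqueness problem for Laguerre Wronskians, and compute their first two subleading coefficients.

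The monic pseudo-Wronskians have integer coefficients \cite{BHSS}, so the equivalence problem makes sense modulo any $N$. The closest earlier result that we know of is due to Grosu and Grosu \cite{GG}. They show that, up to a power of $x$, the degrees in a Wronskian can be reduced modulo an odd $N$, provided that $N$ is coprime to the Vandermonde determinant of the degrees. This is a sufficient condition only, and it covers neither \eqref{eq:ex1} nor \eqref{eq:ex2}. Congruences for a single Hermite polynomial are classical \cite{Carlitz}.

Our main result, Theorem \ref{thm:main}, applies to any two Maya diagrams and any modulus. We define explicit sums $I_0,I_1,\dots$ over the boxes of a partition, and prove that two pseudo-Wronskians are proportional modulo $N$ if and only if these sums are congruent modulo $N$. The case $N=0$ is the equivalence of \cite{GGM} together with its converse. For odd $N$ we find the factor, and for an odd prime $p$ we show that the criterion means equality of $p$-cores. The method also gives an optimal quantitative form of the converse over $\C$ (Theorem \ref{thm:rigid}): $r$ subleading coefficients suffice to distinguish a determinant of order $r$ from all others of the same degree. We do not obtain a closed form of the factor for even $N$, and we solve the modular minimal order problem only for odd squarefree $N$.

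Section \ref{sec:def} fixes the notation. In Section \ref{sec:inf} we find coordinates in which Darboux transformations act by translations. The main theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:min} contains the two results on minimal order. The last two sections give the applications.

\section{Definitions and preliminaries}\label{sec:def}

\begin{definition}
A \emph{Maya diagram} is a set $M\subset\Z$ that differs from the set $\Z_-$ of negative integers in finitely many elements. Put $M_+=\{m\in M: m\ge0\}$ and $M_-=\{-m-1: m<0,\ m\notin M\}$. The \emph{girth} of $M$ is $|M|=\#M_++\#M_-$, and its \emph{index} is $\#M_+-\#M_-$. The diagrams $M+k$, $k\in\Z$, are said to be \emph{equivalent}.
\end{definition}

Translation by $k$ adds $k$ to the index. If $M_-=\{s_1>\dots>s_a\}$ and $M_+=\{t_1>\dots>t_b\}$, the pseudo-Wronskian of $M$ is the following determinant of order $|M|$:
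\[
H_M=e^{-ax^2}\Wr[e^{x^2}\tilde H_{s_1},\dots,e^{x^2}\tilde H_{s_a},H_{t_b},\dots,H_{t_1}].
\]
Here $H_n$ is the physicists' Hermite polynomial and $\tilde H_n(x)=\mathrm i^{-n}H_n(\mathrm ix)$. Let $h_M$ be the monic multiple of $H_M(x/\sqrt2)$. By \cite[Theorem 3.1]{GGM}, $h_{M+k}=h_M$ for all $k$.

A \emph{degree list} of a partition $\lambda$ with at most $\ell$ parts is a list $m=(m_1,\dots,m_\ell)$ of the numbers $\lambda_j+\ell-j$, $1\le j\le \ell$, in any order. Each $M$ is equivalent to $\Z_-\cup\{m_1,\dots,m_\ell\}$ for the degree lists of exactly one partition $\lambda$, and then
\begin{equation}\label{eq:h}
h_M=h_\lambda=\frac{\Wr[\He_{m_1},\dots,\He_{m_\ell}]}{\prod_{i<j}(m_j-m_i)} .
\end{equation}
This polynomial has degree $|\lambda|$, it is even or odd, and it lies in $\Z[x]$ by \cite{BHSS}.

\begin{definition}
Let $N\ge0$. We call $h_M$ and $h_{M'}$ \emph{proportional modulo $N$} if $\Wr[h_M,h_{M'}]\equiv0\pmod N$, that is, if their quotient has zero derivative modulo $N$.
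\end{definition}

We write $\Zp$ for the ring of rationals with denominator prime to $p$. For a rational number $a$ and $N\ge1$, the congruence $a\equiv0\pmod N$ means that $a\in N\Zp$ for every prime $p\mid N$. For $N=0$ it means $a=0$. Congruences of Laurent series in $1/x$ are taken coefficientwise.

Throughout, $\lambda$ and $\mu$ are the partitions of $M$ and $M'$, with degree lists $m$ and $m'$ of a common length $\ell$. The box in row $i$ and column $j$ has \emph{content} $c(\square)=j-i$. Set
\[
F(q)=\sum_cF_cq^c=\sum_{\square\in\lambda}q^{c(\square)}-\sum_{\square\in\mu}q^{c(\square)} .
\]
Summing along the rows gives
\begin{equation}\label{eq:F}
\sum_i\bigl(q^{m_i}-q^{m_i'}\bigr)=q^{\ell-1}(q-1)F(q).
\end{equation}
The \emph{$N$-core} of a partition is what remains after removing as many rim hooks of length $N$ as possible. The $N$-cores of $\lambda$ and $\mu$ are equal if and only if $m\equiv m'\pmod N$ after reordering \cite[\S2.7]{JK}. For a prime $p$, it follows from \eqref{eq:F} that the $p$-cores are equal if and only if $F$ vanishes at the primitive $p$-th roots of unity.

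\begin{definition}
Let $P_0=1$, $P_1=s$ and $P_{k+1}=sP_k+\frac{k^2}{4}P_{k-1}$. These are Meixner--Pollaczek polynomials of imaginary argument. Define
\[
g_k(t)=\binom{2k}{k}P_k\bigl(t-\tfrac12\bigr),\qquad
I_k(\lambda)=\sum_{\square\in\lambda}\int_{c(\square)}^{c(\square)+1}g_k(t)\,dt,\qquad
\Delta_k=I_k(\lambda)-I_k(\mu).
\]
\end{definition}

Thus $I_0,\dots,I_4$ are the sums over the boxes of $1$, $2c$, $6c^2+2$, $20c^3+30c$ and $70c^4+280c^2+\frac{182}3$. Since $\deg g_k=k$,
\begin{equation}\label{eq:mom}
\Delta_0=\dots=\Delta_{k-1}=0\quad\Longleftrightarrow\quad\sum_cF_c\,c^j=0\ \text{ for }0\le j<k .
\end{equation}
In particular, all the $\Delta_k$ vanish only when $\lambda=\mu$.

Finally we recall the Darboux chain of a degree list. Let $h^{(i)}$ be the polynomial \eqref{eq:h} formed from $m_1,\dots,m_i$, with $h^{(0)}=1$. Put $D=d/dx$ and
\[
y_i=h^{(i)}/h^{(i-1)},\qquad f_i=y_i'/y_i,\qquad L_i=-D^2+xD-2(\log h^{(i)})''+i .
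\]
In this gauge, Crum's theorem \cite{Crum} reads $L_{i-1}y_i=m_iy_i$. Consequently
\begin{equation}\label{eq:chain}
L_{i-1}-m_i=(x-D-f_i)(D-f_i),\qquad L_i-m_i=(D-f_i)(x-D-f_i).
\end{equation}
All denominators here are monic integer polynomials, so \eqref{eq:chain} can be reduced modulo any prime.

\section{Darboux transformations at infinity}\label{sec:inf}

We identify a series $u=\sum_{k\ge0}u_kx^{-2k-1}$ with its sequence of coefficients. Given $u$ and a scalar $t$, the Riccati equation
\begin{equation}\label{eq:ric}
w'+w^2-xw+u'+t=0
\end{equation}
has a unique solution $w=w(u,t)$ of the same form, namely
\begin{equation}\label{eq:rec}
w_0=t,\qquad w_k=\sum_{i+j=k-1}w_iw_j-(2k-1)(w_{k-1}+u_{k-1}).
\end{equation}
Define $T_tu=u+2w(u,t)$, and put $u_\lambda=2h_\lambda'/h_\lambda$. Dividing $L_{i-1}y_i=m_iy_i$ by $y_i$ gives \eqref{eq:ric} with $w=f_i$, $u=2(\log h^{(i-1)})'$ and $t=m_i-i+1$. Therefore
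\begin{equation}\label{eq:um}
u_\lambda=T_{m_\ell-\ell+1}\cdots T_{m_2-1}T_{m_1}0 .
\end{equation}

Call a polynomial map $\Phi$ \emph{unitriangular} if $(\Phi u)_k-u_k$ depends only on $u_0,\dots,u_{k-1}$. The unitriangular maps over any commutative ring form a group, and each $T_t$ is unitriangular. For $t\in\Z$ the map $T_t$ has integer coefficients, it is the identity modulo $2$, and its reduction modulo $N$ depends only on $t\bmod N$.

The next proposition is a version of the familiar principle that a Darboux transformation shifts the times of an integrable hierarchy \cite{Miwa}. We shall use it with $K$ and $\ell$ as large as needed.

\begin{prop}\label{prop:E}
Fix $K\ge0$ and $\ell\ge K+2$, and truncate all sequences to their components $0,\dots,K$. There is a polynomial bijection $E$ of $\C^{K+1}$ such that:
\begin{enumerate}
\item[(i)] $E_k(\xi)-2\xi_k$ is a polynomial in $\xi_0,\dots,\xi_{k-1}$ without constant or linear terms;
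\item[(ii)] $T_aT_b^{-1}E(\xi)=E\bigl(\xi+\int_b^ag(t)\,dt\bigr)$ for all $a,b\in\C$, where $g=(g_0,\dots,g_K)$;
\item[(iii)] $u_\lambda=E(I(\lambda))$ for every $\lambda$ with at most $\ell$ parts.
\end{enumerate}
\end{prop}

\begin{proof}
For $m\in\C^\ell$ let $u(m)$ be the right-hand side of \eqref{eq:um}. Its components are polynomials in $m$. They are symmetric, because they are so on lists of distinct non-negative integers. Let $\mathrm{Cat}_k=\binom{2k}k/(k+1)$. If $t$ has degree $1$ in $m$ and every $u_j$ has degree at most $j+1$, then \eqref{eq:rec} shows that $w_k-\mathrm{Cat}_kt^{k+1}$ has degree at most $k$. By induction along \eqref{eq:um}, the polynomial $u_k(m)-2\,\mathrm{Cat}_k\sum_im_i^{k+1}$ has degree at most $k$. Now put
\[
\xi_k(m)=\sum_{i=1}^\ell\int_{i-\ell}^{m_i-\ell+1}g_k(t)\,dt .
\]
This equals $\mathrm{Cat}_k\sum_im_i^{k+1}$ plus an affine combination of lower power sums. Hence $u_k-2\xi_k$ is symmetric of degree at most $k$, so it is a polynomial in $\xi_0,\dots,\xi_{k-1}$. This defines a triangular bijection $E$ with $u(m)=E(\xi(m))$.

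For a degree list of $\lambda$ we have $\xi(m)=\sum_j\int_{1-j}^{\lambda_j+1-j}g=I(\lambda)$. This gives (iii), and $\lambda=\emptyset$ gives $E(0)=0$. Changing $m_\ell$ from $b+\ell-1$ to $a+\ell-1$ applies $T_aT_b^{-1}$ to $u(m)$ and adds $\int_b^ag$ to $\xi(m)$. As $m_1,\dots,m_{\ell-1}$ vary, $\xi(m)$ takes every value in $\C^{K+1}$. This proves (ii).

It remains to show that the differential of $E$ at $0$ is twice the identity. Let $u=T_b^{-1}0$, $w=w(u,b)$ and $G=\partial_tw(u,t)|_{t=b}$. Then $u=-2w$. With $f=x-2w$, equation \eqref{eq:ric} and its $t$-derivative become
\[
f'+\tfrac12f^2=Q:=\tfrac12x^2+1-2b,\qquad G'=fG-1 .
\]
Thus $G''=(Q+\frac12f^2)G-f$ and $G'''=2QG'+Q'G$. In terms of coefficients, $G_0=1$ and
\[
(2k+2)G_{k+1}=(2k+1)(4b-2)G_k+(2k+1)(2k)(2k-1)G_{k-1}.
\]
The numbers $g_k(b)$ satisfy the same recurrence, so $G=g(b)$. Differentiating (ii) in $a$ at $a=b$, $\xi=0$, we get $dE(0)\,g(b)=2g(b)$. The vectors $g(b)$ span $\C^{K+1}$, so (i) follows.
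\end{proof}

Define integers $W_k$ by
\begin{equation}\label{eq:W}
\Wr[h_\mu,h_\lambda]=\tfrac12h_\lambda h_\mu\,(u_\lambda-u_\mu)=\sum_{k\ge0}W_k\,x^{|\lambda|+|\mu|-2k-1}.
\end{equation}

\begin{cor}\label{cor:lead}
If $\Delta_0=\dots=\Delta_{k-1}=0$, then $W_0=\dots=W_{k-1}=0$ and $W_k=\Delta_k$. If moreover $k\ge1$, then $h_\lambda-h_\mu=-\frac{\Delta_k}{2k}x^{|\lambda|-2k}+(\text{lower terms})$.
\end{cor}

\begin{proof}
By (i) and (iii), $(\log (h_\lambda/h_\mu))'=\Delta_kx^{-2k-1}+O(x^{-2k-3})$.
\end{proof}

\section{Hermite pseudo-Wronskians modulo $N$}\label{sec:main}

To express the proportionality factor we need shifted versions of $\Delta_k$. For a function $\phi$ on $\Z$ write $\nabla^2\phi(c)=\phi(c+1)-2\phi(c)+\phi(c-1)$. Put
\[
\Delta_k(c)=\sum_dF_d\int_{d-c}^{d-c+1}g_k(t)\,dt,\qquad
\Gamma_k=\Delta_k+\frac12\sum_{\square\in\lambda}\nabla^2\Delta_k(c(\square))+\frac12\sum_{\square\in\mu}\nabla^2\Delta_k(c(\square)),
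\]
so that $\Delta_k(0)=\Delta_k$.

\begin{thm}\label{thm:main}
Let $M,M'$ be arbitrary Maya diagrams with partitions $\lambda,\mu$, and let $N\ge0$.
\begin{enumerate}
\item[(a)] The polynomials $h_M$ and $h_{M'}$ are proportional modulo $N$ if and only if
\[
I_k(\lambda)\equiv I_k(\mu)\pmod N\qquad\text{for all }k\ge0 .
\]
\item[(b)] If this holds and $N$ is odd, then
\begin{equation}\label{eq:factor}
h_M\equiv x^{|\lambda|-|\mu|}\exp\Bigl(-\sum_{k\ge1}\frac{\Gamma_k}{2k}\,x^{-2k}\Bigr)\,h_{M'}\pmod N .
\end{equation}
\item[(c)] If $N=p$ is an odd prime, the conditions in {\rm(a)} hold if and only if $\lambda$ and $\mu$ have the same $p$-core. In that case $h_M\equiv x^{|\lambda|-|\mu|}h_{M'}\pmod p$.
\end{enumerate}
\end{thm}

\begin{proof}
We deduce the theorem from the five lemmas below. The case $N=0$ follows from Corollary \ref{cor:lead}. For $N\geq 1$ it suffices to treat prime powers $N=p^e$, $e\ge1$. If $p=2$, or if the $p$-cores are equal, (a) follows from Lemma \ref{lem:tri}. Otherwise both conditions in (a) fail, by Lemmas \ref{lem:weyl} and \ref{lem:unb}. Part (c) follows from Lemmas \ref{lem:weyl} and \ref{lem:core}, since $p$ divides $|\lambda|-|\mu|$ when the $p$-cores are equal.

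For (b), consider
\[
\log\bigl(x^{|\mu|-|\lambda|}h_\lambda/h_\mu\bigr)=-\sum_{k\ge1}\frac{(u_\lambda-u_\mu)_k}{4k}\,x^{-2k}.
\]
By (c), its coefficients lie in $p\Zp$. By Lemma \ref{lem:factor}, they are congruent to $-\Gamma_k/2k$ modulo $p^e$. The maps $\exp$ and $\log$ are inverse group isomorphisms between $p^jx^{-2}\Zp[[x^{-2}]]$ and $1+p^jx^{-2}\Zp[[x^{-2}]]$ for every $j\ge1$, so \eqref{eq:factor} follows.
\end{proof}

Put $B_c=T_{c+1}T_c^{-1}$. By Proposition \ref{prop:E}, these maps are translations in the coordinates $\xi$, so they commute. The maps
\[
\Psi=\prod_{\square\in\mu}B_{c(\square)},\qquad B=\prod_cB_c^{F_c}
\]
are the translations by $I(\mu)$ and by $\Delta$. Writing $\beta=B0$, we get
\begin{equation}\label{eq:B}
u_\mu=\Psi0,\qquad u_\lambda=\Psi\beta,\qquad B=\prod_{i=1}^\ell T_{m_i-\ell+1}T_{m_i'-\ell+1}^{-1},
\end{equation}
the last equality because both sides are translation by $\xi(m)-\xi(m')=\Delta$.

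For a polynomial $\phi$ in $u_0,u_1,\dots$ let $\delta\phi=\phi\circ B-\phi$. The polynomial $s\mapsto E_k(s\Delta)$ has derivative $2\Delta_k$ at $0$, and its $i$-th forward difference at $0$ is $(\delta^iu_k)(0)$. Newton's formula therefore gives the finite expansion
\begin{equation}\label{eq:newton}
2\Delta_k=\beta_k+\sum_{i\ge2}\frac{(-1)^{i-1}}{i}(\delta^iu_k)(0).
\end{equation}
We shall estimate $\delta^i$ as in the $p$-adic interpolation of iterates \cite{Poonen}. For a fixed prime $p$, write $a\sim b$ if the sequences $a$ and $b$ are related by a lower unitriangular matrix over $\Zp$. This is an equivalence relation.

\begin{lem}\label{lem:tri}
If $p=2$, or if $\lambda$ and $\mu$ have the same $p$-core, then $2W\sim\beta\sim2\Delta$.
\end{lem}

\begin{proof}
Since $h_\lambda h_\mu$ is monic with integer coefficients, \eqref{eq:W} gives $2W\sim u_\lambda-u_\mu$. If $\phi\in\Z[u_0,\dots,u_{k-1}]$, then
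\begin{equation}\label{eq:ideal}
\phi(\beta)-\phi(0)\in\Z\beta_0+\dots+\Z\beta_{k-1}.
\end{equation}
As $\Psi$ is unitriangular over $\Z$, this yields $u_\lambda-u_\mu=\Psi\beta-\Psi0\sim\beta$.

If $p$ is odd, order the lists so that $m\equiv m'\pmod p$. In both cases of the lemma, \eqref{eq:B} then shows that $B$ is the identity modulo $p$. Hence, for $i\ge2$, we have $\delta^{i-1}u_k=p^{i-1}\phi$ with $\phi\in\Z[u_0,\dots,u_{k-1}]$, and so $(\delta^iu_k)(0)=p^{i-1}(\phi(\beta)-\phi(0))$. Since $p^{i-1}/i\in\Zp$, equations \eqref{eq:newton} and \eqref{eq:ideal} give $2\Delta\sim\beta$.
\end{proof}

The next proof starts from the classical observation that a closed Darboux chain produces a commuting operator \cite{VS}. In characteristic $p$ there are many operators that commute with $L_0$, and the point is to show that this one has no poles.

\begin{lem}\label{lem:weyl}
Let $p$ be an odd prime. If $h_\lambda$ and $h_\mu$ are proportional modulo $p$, then $\lambda$ and $\mu$ have the same $p$-core.
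\end{lem}

\begin{proof}
Let $\K=\overline{\mathbb F}_p$. We work in the skew polynomial ring $\K(x)[D]$ with $Df=fD+f'$. It has an anti-involution $\dagger$ that fixes $\K(x)$ and exchanges $D$ with $x-D$. Each $L_i$ is fixed by $\dagger$. Put $A=(D-f_\ell)\cdots(D-f_1)$ and $\Pi(t)=\prod_i(t-m_i)\in\K[t]$. By \eqref{eq:chain},
\[
AL_0=L_\ell A,\qquad A^\dagger A=\Pi(L_0),\qquad AA^\dagger=\Pi(L_\ell).
\]
Define $\tilde A$ and $\tilde\Pi$ from $m'$ in the same way. By hypothesis, the two chains end at the same operator $L_\ell$. Therefore $C=\tilde A^\dagger A$ and $C^\dagger=A^\dagger\tilde A$ commute with $L_0$, and
\begin{equation}\label{eq:CC}
C^\dagger C=\Pi(L_0)\tilde\Pi(L_0).
\end{equation}

We claim that $C$ has polynomial coefficients. Suppose that some coefficient has a pole at $x_0\in\K$. The element $\pi=(x-x_0)^p$ is central. Let $n\ge1$ be least such that $\pi^nC$ is regular at $x_0$. Since $\dagger$ preserves regularity, $n$ is also least for $C^\dagger$. Reducing $\pi^nC$ and $\pi^nC^\dagger$ modulo $\pi$ gives two non-zero operators over $\K[x]/(\pi)$ that commute with $L_0$.

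Let $aD^d$ be the leading term of either one. The coefficient of $D^{d+1}$ in its commutator with $L_0$ is $\pm2a'$, so $a'=0$. As $a$ is represented by a polynomial of degree less than $p$, it lies in $\K^\times$. The product of the two reduced operators is therefore non-zero. But $\pi^{2n}C^\dagger C\equiv0\pmod\pi$ by \eqref{eq:CC}. This contradiction proves the claim.

We can thus write
\[
C=\sum_{i,j}c_{ij}(x-D)^iD^j,\qquad C^\dagger=\sum_{i,j}c_{ij}(x-D)^jD^i,\qquad c_{ij}\in\K .
\]
Let these operators act on $x^t\,\K[t]((1/x))$, where $t$ is an indeterminate and $Dx^t=tx^{t-1}$. Since $f_i=(m_i-i+1)x^{-1}+O(x^{-3})$, the factored form of $C$ gives
\[
Cx^t=\bigl(\Pi(t)+O(1/x)\bigr)x^t .
\]
On the other hand, $(x-D)^iD^jx^t$ has leading term $t^{\underline j}\,x^{t+i-j}$, where the polynomials $t^{\underline j}=t(t-1)\cdots(t-j+1)$ are linearly independent. Considering the largest value of $i-j$ that occurs, we find that $c_{ij}=0$ for $i>j$, and that $\Pi(t)=\sum_jc_{jj}t^{\underline j}$. The same argument for $C^\dagger$ gives $\tilde\Pi(t)=\sum_jc_{jj}t^{\underline j}$. Hence $\Pi=\tilde\Pi$, which means that $m\equiv m'\pmod p$ after reordering.
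\end{proof}

\begin{lem}\label{lem:unb}
Let $p$ be an odd prime. If $\lambda$ and $\mu$ have different $p$-cores, then the sequence $\Delta_k$ is $p$-adically unbounded.
\end{lem}

\begin{proof}
By the recurrence for $P_k$, the series $Y=\sum_kP_k(s)z^k/k!$ satisfies $(1-z^2/4)Y'=(s+z/4)Y$. So $Y=q^s(1-z^2/4)^{-1/2}$, where $q=(2+z)/(2-z)$. Integration in $s$ gives
\begin{equation}\label{eq:gen}
\sum_{k\ge0}a_kz^k=\frac{z\,F(q)}{(1-z^2/4)\log q},\qquad a_k=\frac{k!}{(2k)!}\,\Delta_k .
\end{equation}

We regard $z$ as a variable in the open unit disc of $\C_p$, where $|q-1|=|z|$. The zeros of $\log q$ are simple, and they occur where $q$ is a root of unity of $p$-power order. Let $\rho=|p|^{1/(p-1)}$, and choose $\rho_1\in|\C_p^\times|$ with $\rho<\rho_1<\rho^{1/p}$. On $|z|\le\rho_1$, the function \eqref{eq:gen} has at most simple poles at the points $z_1,\dots,z_{p-1}$ where $q$ is a primitive $p$-th root of unity, and no other poles. Here $|z_j|=\rho$. Subtracting the principal parts gives
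\[
a_k=\sum_{j=1}^{p-1}\alpha_jz_j^{-k}+O(\rho_1^{-k}).
\]
Some $\alpha_j$ is non-zero, because the $p$-cores differ. The Vandermonde matrix $(z_j^{-i})$, $0\le i\le p-2$, is invertible. Hence there is an $\eta>0$ such that, for every large $k$, some $n\in[k,k+p-2]$ satisfies $|a_n|\ge\eta\rho^{-n}$.

Let $s_p(n)$ be the sum of the base $p$ digits of $n$. Legendre's formula $|n!|=\rho^{n-s_p(n)}$ gives $|\Delta_n|\ge\eta\,\rho^{s_p(n)-s_p(2n)}$ for such $n$. Take $k=p^2+p^3+\dots+p^{b+1}$. Then $s_p(n)\le b+p$ and $s_p(2n)\ge2b$. So $|\Delta_n|\ge\eta\rho^{p-b}$, which tends to infinity with $b$.
\end{proof}

The following lemma removes the coprimality hypothesis from the congruence of \cite{GG}.

\begin{lem}\label{lem:core}
If $N$ is odd and $\lambda,\mu$ have the same $N$-core, then $h_\lambda\equiv x^{|\lambda|-|\mu|}h_\mu\pmod N$.
\end{lem}

\begin{proof}
We have $\He_n'=w(0,n)\He_n$, so $D^j\He_n=R_j(n)\He_n$ with $R_j\in\Z[t][[1/x]]$. The determinant $\det(R_{j-1}(m_i))$ is alternating in $m$, hence divisible by the Vandermonde determinant. Therefore
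\[
h_\lambda=S(m)\prod_i\He_{m_i},\qquad S\in\Z[m_1,\dots,m_\ell][[1/x]].
\]
It now suffices to check the classical congruence $\He_{n+N}\equiv x^N\He_n\pmod N$. It holds for $n=0$, because for $k\ge1$ the coefficient $\pm N(N-1)\cdots(N-2k+1)/(2^kk!)$ of $x^{N-2k}$ in $\He_N$ is divisible by $N$. The general case follows by induction from $\He_{n+1}=(x-w(0,n))\He_n$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $N=p^e$ with $p$ an odd prime and $e\ge1$. Suppose that $\Delta_k\equiv0\pmod N$ for all $k$. Then $(u_\lambda-u_\mu)_k-2\Gamma_k\in kN\Zp$ for all $k$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:unb} and \ref{lem:tri}, we may assume that $m\equiv m'\pmod p$, and we have $\beta\equiv0\pmod N$. Let $R$ be $\Zp$ or $\Zp[u_0,u_1,\dots]$. Let $\cD$ be the set of derivatives of series in $x^{-2}R[[x^{-2}]]$, that is, the set of sequences whose $k$-th component lies in $kR$. We must show that $u_\lambda-u_\mu\equiv2\Gamma$ modulo $N\cD$.

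\emph{Step 1: permutability.} Put
\[
\sigma(u,a,b)=x\,\frac{w(u,b)-w(u,a)}{b-a}\in1+x^{-2}\,\Z[a,b,u_0,u_1,\dots][[x^{-2}]].
\]
A Darboux transformation sends a solution $y$ with $y'/y=w(u,b)$ to $(w(u,b)-w(u,a))y$. In terms of logarithmic derivatives,
\begin{equation}\label{eq:bianchi}
w(T_au,b-1)=w(u,b)-x^{-1}+(\log\sigma(u,a,b))',
\end{equation}
as one also verifies by substitution in \eqref{eq:ric}. Since $\sigma$ is symmetric in $a$ and $b$, we get $T_{b-1}T_a=T_{a-1}T_b$. Hence conjugation by $T_0$ sends $T_aT_b^{-1}$ to $T_{a-1}T_{b-1}^{-1}$.

Now let $v\equiv\tilde v\pmod N$ be series over $R$, and let $a\equiv\tilde a\pmod N$ and $b$ be integers. The logarithm of $\sigma(v,a,b)/\sigma(\tilde v,\tilde a,b)$ has coefficients in $NR$. So \eqref{eq:bianchi} gives
\begin{equation}\label{eq:star}
w(T_av,b-1)-w(T_{\tilde a}\tilde v,b-1)\equiv w(v,b)-w(\tilde v,b)\pmod{N\cD}.
\end{equation}
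Attach to the pair $(v,\tilde v)$ the function $\epsilon(b)=2w(v,b)-2w(\tilde v,b)$, taken modulo $N\cD$. Applying $T_a$ to both members of the pair adds $\epsilon(a)$ to $v-\tilde v$. By \eqref{eq:star}, it also replaces $\epsilon(b)$ by $\epsilon(b+1)$. Consequently, modulo $N\cD$,
\begin{equation}\label{eq:rule}
\text{$B_c^{\pm1}$ leaves $\epsilon$ unchanged and adds $\pm\bigl(\epsilon(c)-\epsilon(c-1)\bigr)$ to $v-\tilde v$.}
\end{equation}
This step is equally valid with $p$ in place of $N$.

\emph{Step 2: the pair $(\beta,0)$.} Take $R=\Zp$, and let $\epsilon$ be the function of this pair. Put $\beta(c)=T_0^c\beta$. Since $T_00=0$, the pair $(\beta(c),0)$ has the function $\epsilon(b+c)$, and $\beta(c+1)-\beta(c)\equiv\epsilon(c)$. By \eqref{eq:B} and \eqref{eq:rule}, modulo $N\cD$,
\begin{align}
u_\lambda-u_\mu&\equiv\beta+\sum_{\square\in\mu}\nabla^2\beta(c(\square)),\label{eq:s1}\\
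(\delta^2u)(0)=B\beta-B0-\beta&\equiv\gamma:=\sum_dF_d\,\nabla^2\beta(d).\label{eq:s2}
\end{align}

\emph{Step 3: higher differences.} Apply Step 1 with modulus $p$ to the pair $(Bu,u)$ over $R=\Zp[u_0,u_1,\dots]$. By \eqref{eq:B}, $B$ is a product of maps $T_aT_{\tilde a}^{-1}$ with $a\equiv\tilde a\pmod p$. By \eqref{eq:star} with $v=\tilde v$, each of these changes $w(\cdot,b)$ by an element of $p\cD$. So this pair has $\epsilon=0$, and \eqref{eq:rule} gives $\delta^2u_k\in pkR$.

For $i\ge3$ it follows that $\delta^{i-1}u_k\in p^{i-2}kR$. As $\beta\equiv0\pmod N$, we obtain $(\delta^iu_k)(0)\in p^{i-2}kN\Zp$. Moreover $p^{i-2}/i\in\Zp$, because $p$ is odd. Thus \eqref{eq:newton} and \eqref{eq:s2} give $2\Delta\equiv\beta-\gamma/2$ modulo $N\cD$.

\emph{Step 4: conclusion.} The same reasoning applies to $T_0^cBT_0^{-c}=\prod_dB_{d-c}^{F_d}$. This map is translation by $\Delta(c)$, it sends $0$ to $\beta(c)$, and it gives the same sum $\gamma$ in \eqref{eq:s2}. Hence $2\Delta(c)\equiv\beta(c)-\gamma/2$ for every $c$. It follows that
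\[
\nabla^2\beta(c)\equiv2\nabla^2\Delta(c),\qquad\beta\equiv2\Delta+\sum_dF_d\,\nabla^2\Delta(d).
\]
Substituting these in \eqref{eq:s1} gives $u_\lambda-u_\mu\equiv2\Gamma$.
\end{proof}

The criterion in Theorem \ref{thm:main}(a) is a finite one. Indeed, $W_k=0$ for $2k\ge|\lambda|+|\mu|$. By Lemma \ref{lem:tri}, once the $p$-cores agree for the odd primes $p\mid N$, only the indices with $2k<|\lambda|+|\mu|$ need to be tested. Taking logarithms in \eqref{eq:factor} also settles when the two polynomials are congruent.

\begin{cor}
Let $N>1$ be odd. Then $h_M\equiv h_{M'}\pmod N$ if and only if $|\lambda|=|\mu|$ and $\Delta_k\equiv\Gamma_k/k\equiv0\pmod N$ for all $k\ge1$.
\end{cor}

\begin{example}
The polynomials in \eqref{eq:ex2} belong to $\lambda=(3,3)$ and $\mu=(4,1,1)$. Both partitions have empty $3$-core, $F=1+q-q^{-2}-q^3$, and
\[
(\Delta_0,\dots,\Delta_5)=-72\,(0,0,1,5,140,1260).
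\]
So $h_\lambda$ and $h_\mu$ are proportional modulo $N$ exactly when $N\mid72$. The $9$-cores of $\lambda$ and $\mu$ differ, which shows that Theorem \ref{thm:main}(c) does not extend to prime powers. Modulo $9$ the factor is $1+6x^{-6}$, in agreement with $-\Gamma_3/6=60$.
\end{example}

\section{The minimal order problem}\label{sec:min}

Over $\C$, the least order of a pseudo-Wronskian proportional to $h_M$ is the minimal girth $\min_k|M-k|=\min_{j\ge0}(\lambda_{j+1}+j)$, see \cite[Section 4]{GGM}. Modulo $N$ the classes are larger, and the order can drop further. Let $M^{(p)}$ be obtained from $M$ by sliding the elements of each residue class modulo $p$ to the left until no gaps remain. It is the diagram of the $p$-core that has the same index as $M$.

\begin{prop}
Let $N>1$ be odd and squarefree. The least girth of a diagram $M'$ such that $h_{M'}$ is proportional to $h_M$ modulo $N$ is
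\[
\min_{k\in\Z}\ \max_{p\mid N}\ |M^{(p)}-k| .
\]
For $N=p$, this is the minimal girth of the $p$-core.
\end{prop}

\begin{proof}
For a residue class $a$ modulo $p$, let $n_a(M)$ be the number of non-negative elements of $M$ in $a$, minus the number of negative non-elements in $a$. Two diagrams of equal index have the same $p$-core if and only if they have the same $n_a$. Also $|M|\ge\sum_a|n_a(M)|=|M^{(p)}|$.

Suppose that $h_{M'}$ is proportional to $h_M$, and choose $k$ so that $M-k$ has the index of $M'$. Theorem \ref{thm:main}(c) then gives $|M'|\ge|M^{(p)}-k|$ for all $p\mid N$.

Conversely, fix $k$. Let $d$ be the index of $M-k$, and let $r=\max_p|M^{(p)}-k|$. All these girths have the parity of $d$. For each $p$, list the residues of the non-negative elements of $M^{(p)}-k$, and those of its negative non-elements. Pad both lists with the same number of zeros, to lengths $(r+d)/2$ and $(r-d)/2$. By the Chinese remainder theorem, there are distinct non-negative integers and distinct negative integers that realize these lists for all $p\mid N$ at once. They define a diagram of girth $r$ with the same $p$-cores as $M$.
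\end{proof}

\begin{example}
The partition $(4,4,3,1,1)$ has minimal girth $4$. Its $5$-core is $(3)$, so its minimal order modulo $5$ is $1$. The resulting congruence is \eqref{eq:ex1}.
\end{example}

We now return to characteristic zero, where the order controls how closely a pseudo-Wronskian can be approximated by an inequivalent one.

\begin{thm}\label{thm:rigid}
Let $M$ have minimal girth $r$, and let $M'$ be a Maya diagram of any girth. If
\[
\deg(h_M-h_{M'})<\deg h_M-2r,
\]
then $M$ and $M'$ are equivalent. For every $r\ge1$ there are inequivalent diagrams $M,M'$, with $M$ of minimal girth $r$, such that $\deg(h_M-h_{M'})=\deg h_M-2r$.
\end{thm}

\begin{proof}
For $\lambda\ne\mu$, let $k$ be least with $\Delta_k\ne0$. If $k=0$, the degrees of $h_M$ and $h_{M'}$ differ. If $k\ge1$, then $\deg(h_M-h_{M'})=\deg h_M-2k$ by Corollary \ref{cor:lead}. Lemma \ref{lem:sign}, applied to a translate of least girth, gives $k\le r$. Lemma \ref{lem:sharp} gives a pair with $|M|=r\le k$. For this pair, Lemma \ref{lem:sign} forces both $k$ and the minimal girth to equal $r$.
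\end{proof}

By \eqref{eq:mom}, the two lemmas concern partitions with equal content moments. Kemp and Ramgoolam \cite{KR} study such pairs in another context. The first proof counts sign changes, as in Descartes' rule. The second uses a variant of Prouhet's product construction of equal power sums.

\begin{lem}\label{lem:sign}
If $\lambda\ne\mu$, then $\Delta_k\ne0$ for some $k\le|M|$.
\end{lem}

\begin{proof}
Translate $M'$ so that it has the index of $M$, and put $\phi(c)=\sum_{n\ge c}(1_{M'}(n)-1_M(n))$. By \eqref{eq:F}, $\phi$ is a translate of the sequence $-F_c$, so it is non-zero and finitely supported. Its steps are $\phi(c+1)-\phi(c)=1_M(c)-1_{M'}(c)$. There are at most $\#M_+$ upward steps with $c\ge0$, and at most $\#M_-$ downward steps with $c<0$. The total variation of $\phi$ is therefore at most $2|M|+2\phi(0)$.

If $\phi$ changes sign $\tau$ times, its total variation is at least $2\tau+2\max|\phi|$. Hence $\tau\le|M|$. There is a polynomial $Q$ of degree $\tau$ that has the sign of $\phi$ on the support of $\phi$. Then $\sum_c\phi(c)Q(c)>0$, and \eqref{eq:mom} gives $\Delta_k\ne0$ for some $k\le\tau$.
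\end{proof}

\begin{lem}\label{lem:sharp}
For every $r\ge1$ there are inequivalent $M,M'$ with $|M|=r$ and $\Delta_0=\dots=\Delta_{r-1}=0$.
\end{lem}

\begin{proof}
For $f\in\Z[q,q^{-1}]$ put $b_j(f)=f^{(j)}(1)/j!\in\Z$. Define
\[
e_0=1,\qquad e_{j+1}=(1-q^d-q^{2d}+q^{3d+1})\,e_j,\quad\text{where } d=1+\deg e_j .
\]
Then $e_j$ has coefficients in $\{0,\pm1\}$, and $e_j=(q-1)^j+O((q-1)^{j+1})$. Let $\nu$ be a large integer, and put $\Theta=2^{r\nu}$ and $\Lambda=2^{(r+1)\nu}$. All estimates below are for fixed $r$ and $\nu\to\infty$. Note that $\Lambda^{j-1}=o(\Theta^j)$ for $1\le j\le r$.

For each $1\le j\le r$, each $0\le i\le r\nu$ and each sign, take $2^j$ polynomials of the form $\pm q^ae_j(q^{2^i})$, and call them \emph{switches of level $j$}. There are $O(\nu)$ switches, each with $O(1)$ terms. We can therefore choose the exponents $a\ge0$ one at a time, with $a=O(\nu)$, so that the supports are pairwise disjoint. A switch as above has $b_k=0$ for $k<j$, $b_j=\pm2^{ij}$, and $b_k=O((2^i+\nu)^k)$ for $j<k\le r$. Let $X_0$ be the set of exponents that occur with coefficient $-1$ in some switch, and let $S=\{-1,\dots,-\#X_0\}$. This set is not empty.

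The $j$-th power sums of $X_0$ and $S$ are $O(\nu\Theta^j)=o(\Lambda^j)$ for $1\le j\le r$. The first $r$ power sums of $r$ real variables have non-zero Jacobian at $(1,2,\dots,r)$. By the inverse function theorem, there are real numbers $\alpha_i=i+o(1)$ with
\[
\sum_{i=1}^r(\Lambda\alpha_i)^j+\sum_{n\in S}n^j=\sum_{i=1}^r(\Lambda i)^j+\sum_{n\in X_0}n^j,\qquad1\le j\le r .
\]
Put $a_i=\lfloor\Lambda\alpha_i\rfloor$, $X=X_0\cup\{\Lambda,2\Lambda,\dots,r\Lambda\}$ and
\[
f=\sum_{n\in X}q^n-\sum_{n\in S}q^n-\sum_{i=1}^rq^{a_i}.
\]
Then $b_0(f)=0$, and $b_j(f)=O(\Lambda^{j-1})=o(\Theta^j)$ for $1\le j\le r$.

For $j=1,\dots,r$ in turn, write $|b_j(f)|$ in base $2^j$, and add to $f$ the corresponding switches of level $j$ and of the opposite sign. This makes $b_j(f)$ zero and does not change $b_k(f)$ for $k<j$. Only switches with $2^i=o(\Theta)$ are used, so the estimates $b_k(f)=o(\Theta^k)$ persist for $j<k\le r$. Adding a switch removes from $X$ the exponents where it has coefficient $-1$, and inserts those where it has coefficient $+1$. So $X$ remains a set of non-negative integers.

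At the end, $(q-1)^{r+1}$ divides $f$. The diagrams $M=\Z_-\cup\{a_1,\dots,a_r\}$ and $M'=(\Z_-\setminus S)\cup X$ are distinct and have the same index, so they are inequivalent. By \eqref{eq:F}, $(q-1)^r$ divides $F$, and \eqref{eq:mom} completes the proof.
\end{proof}

\section{Application to blocks of symmetric groups}

Two irreducible characters of a finite group lie in the same $p$-block when their central characters agree modulo a prime over $p$ on all conjugacy classes. For symmetric groups and odd $p$, the classes of involutions are enough. Let $\mathcal C_k\subset S_n$ be the class of products of $k$ disjoint transpositions, and put $\omega_k(\lambda)=\#\mathcal C_k\cdot\chi^\lambda(\mathcal C_k)/\chi^\lambda(1)$.

\begin{cor}
Let $p$ be an odd prime, and let $\lambda,\mu$ be partitions of $n$. The characters $\chi^\lambda$ and $\chi^\mu$ lie in the same $p$-block if and only if $\omega_k(\lambda)\equiv\omega_k(\mu)\pmod p$ for $1\le k\le n/2$.
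\end{cor}

\begin{proof}
The congruences are clearly necessary. Bonneux, Dunning and Stevens \cite[Theorem 4.2]{BDS} proved that $h_\lambda=\sum_k(-1)^k\omega_k(\lambda)x^{n-2k}$. So the congruences give $h_\lambda\equiv h_\mu\pmod p$, and the $p$-cores are equal by Theorem \ref{thm:main}(c). Characters with equal $p$-cores lie in the same block by the Brauer--Robinson theorem \cite[6.1.21]{JK}.
\end{proof}

\section{Application to rational solutions of Painlev\'e IV}

The rational solutions of Painlev\'e IV are built from logarithmic derivatives of generalized Hermite and Okamoto polynomials \cite[Section 6]{GGM}. The corresponding diagrams are
\begin{align*}
\mathrm{GH}(a,b)&=\Z_-\cup\{a,\dots,a+b-1\},\\
\mathrm O(a,b)&=\Z_-\cup\{3j+1:0\le j<a\}\cup\{3j+2:0\le j<b\}.
\end{align*}
Joshi and Roffelsen \cite{JR} study reductions of such solutions modulo primes, using the periodicity of the logarithmic derivatives of Hermite polynomials. For an arbitrary modulus we have the following statement.

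\begin{cor}
Let $N\ge1$. For $M=\mathrm{GH}(a,b)$, the reduction of $h_M'/h_M$ modulo $N$ has period $N$ in both $a$ and $b$. The same holds for $M=\mathrm O(a,b)$ if $3\nmid N$. If $3\mid N$, then no two distinct monic Okamoto polynomials are proportional modulo $N$.
\end{cor}

\begin{proof}
By \eqref{eq:um}, the reduction of $u_\lambda$ depends only on the residues of a degree list. Replacing $a$ by $a+N$ in $\mathrm{GH}(a,b)$ does not change these residues. Each of the other shifts in the statement appends a complete residue system to the list $m$. Up to order, the new list is congruent to $(0,\dots,N-1,m_1+N,\dots,m_\ell+N)$, which is a degree list of the original partition. Finally, the partition of $\mathrm O(a,b)$ is its own $3$-core, so the last assertion follows from Theorem \ref{thm:main}(c).
\end{proof}

\end{document}
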